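\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\MDA}{\mathcal{M}}
\newcommand{\RV}{\mathcal{R}}
\newcommand{\aM}{\alpha_{\mathrm{M}}}
\newcommand{\cL}[1]{(\mathrm{L}_{#1})}
\newcommand{\cU}{(\mathrm{U})}

\title{\bfseries Necessary and sufficient conditions for the\\ extremal attraction of Liouville copulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

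\begin{document}
\maketitle

\begin{abstract}
A Liouville copula is the survival copula of a Dirichlet vector multiplied by an independent radial variable $R$. Belzile and Ne\v{s}lehov\'a found the extreme-value attractors of these copulas and of their survival counterparts under domain-of-attraction or moment assumptions on $R$ or $1/R$. In this paper, the problem is solved with no assumption on $R$, in every dimension and for all Dirichlet parameters. An attractor other than independence exists if and only if the relevant tail of $R$ is regularly varying, with an index in an explicit range. The scaled extremal Dirichlet models, possibly with some independent components, are therefore the only limits. Attraction to independence is also characterized, by conditions strictly weaker than the earlier ones. In one tail, the condition is that $\Pr(R>\kappa x)=o\{\Pr(R>x)\}$ for every $\kappa>2$. In the other, it is the slow variation of a truncated moment of $1/R$ whose order is the second largest Dirichlet parameter. The main tool is a rigidity theorem for Liouville measures that become homogeneous once their margins are standardized.
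\end{abstract}

\section{Introduction}

The extremal attractor of a copula describes the dependence between component-wise maxima of large samples. For a family of copulas indexed by an arbitrary distribution function, one would like to know which members have an attractor, and which attractors occur. This article answers both questions for the Liouville copulas of McNeil and Ne\v{s}lehov\'a \cite{MN10}.

Let $d\ge2$ and let $\bs D_{\bs\alpha}=(D_1,\dots,D_d)$ be a Dirichlet vector with parameters $\alpha_1,\dots,\alpha_d>0$. If $R$ is a strictly positive random variable independent of $\bs D_{\bs\alpha}$, then $\bs X=R\bs D_{\bs\alpha}$ is a Liouville vector with radial variable $R$. Its survival copula $C$, which is also the copula of $1/\bs X$, is called a Liouville copula. The copula of $\bs X$ itself is denoted by $\hat C$. The choice $\alpha_1=\dots=\alpha_d=1$ gives the Archimedean copulas.

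Belzile and Ne\v{s}lehov\'a \cite[Theorems 1 and 2]{BN17} found the attractor of $\bs X$ when $R$ is in a univariate maximum domain of attraction. They also found that of $1/\bs X$ when $1/R$ is in a Fr\'echet domain or has a finite moment of order larger than $\max(\alpha_1,\dots,\alpha_d)$. Their limits are built from a family which they named the scaled extremal Dirichlet. These conditions are sufficient only. A copula can have an attractor even though the margins of the underlying vector have none, so it is not clear from them what happens for other radial variables, or whether other limits can arise.

Here we give conditions on $R$ that are necessary and sufficient for $\hat C$, $C$, $\bs X$ and $1/\bs X$ to lie in a domain of attraction. Two things have to be proved. The first is an exact criterion for asymptotic independence in each tail. The second, which is the harder, is that any other limit forces regular variation of $R$. The difficulty is that the copula only sees $\bs X$ through marginal transformations which depend on the unknown law of $R$, and which differ from one coordinate to the next when the $\alpha_i$ are unequal.

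The other work on these tails that we know of starts from regularity assumptions on $R$ or on the density of $\bs X$. This includes Hashorva \cite{H15}, Hua \cite{Hua16}, Li \cite{Li23,Li25}, and the study of general random scale constructions by Engelke, Opitz and Wadsworth \cite{EOW19}, which covers slowly varying radial tails. Converse questions have been considered for two families in which the margins agree up to location and scale. For Archimedean copulas, where an explicit formula is available, characterizations and counterexamples may be found in \cite{CS07,GR89,LN11}; see also \cite{CS09}. For elliptical vectors, the link between tail dependence and regular variation is studied in \cite{HL02,S02}. To our knowledge, no converse was available for non-Archimedean Liouville copulas. Our use of subsequential limits, combined with a cancellation property, follows the approach to linear inverse problems of Jacobsen, Mikosch, Rosi\'nski and Samorodnitsky \cite{JMRS09}. The limiting equation is nonlinear here, and Proposition~\ref{prop:rigid} is what solves it.

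Section~\ref{sec:2} deals with the univariate margins, and the main results are stated in Section~\ref{sec:3}. Section~\ref{sec:4} contains the bivariate statements behind them and the rigidity theorem. Examples are given in Section~\ref{sec:5} and concluding comments in Section~\ref{sec:6}. The proofs are collected in the Appendices.

Throughout, $F$ and $F_i$ are the distribution functions of $R$ and $X_i$, $\bar F=1-F$, $\bar F_i=1-F_i$, and $r^*\le\infty$ is the upper endpoint of $R$. Each $F_i$ is continuous. We write $\bar\alpha$ for the sum of the $\alpha_i$, $\aM$ for the largest of them, and
\[
\beta=\max_{i\neq j}\,(\alpha_i\wedge\alpha_j)
\]
for the second largest, counted with multiplicity. The notation $f\in\RV_\rho$ means that $f$ is eventually positive and $f(sx)/f(s)\to x^\rho$ for all $x>0$ as $s\to\infty$. The class $\RV^0_\rho$ is defined in the same way with $s\downarrow0$. The maximum domain of attraction of $H_0$ is $\MDA(H_0)$, and $\Phi_\rho$, $\Lambda$, $\Psi_\rho$ are the Fr\'echet, Gumbel and Weibull laws \cite{R87}. Limit laws always have non-degenerate margins, and $\Pi$ is the independence copula. The letters $c$ and $c'$ denote positive constants that may change from line to line.

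\section{Extremal behavior of the margins}\label{sec:2}

Each $X_i=RD_i$ is the product of $R$ and a $\mathsf{Beta}(\alpha_i,\bar\alpha-\alpha_i)$ variable. The upper tail of such a product is described by Theorems 4.1, 4.4 and 4.5 of Hashorva and Pakes \cite{HP10}, which give the following.

\begin{proposition}\label{prop:HP}
For any $i\in\{1,\dots,d\}$ and $\gamma>0$:
\begin{enumerate}
\item[\rm(a)] $X_i\in\MDA(\Phi_\gamma)$ if and only if $R\in\MDA(\Phi_\gamma)$;
\item[\rm(b)] $X_i\in\MDA(\Lambda)$ if and only if $R\in\MDA(\Lambda)$;
\item[\rm(c)] $X_i\in\MDA(\Psi_\gamma)$ if and only if $r^*<\infty$, $\rho=\gamma-(\bar\alpha-\alpha_i)\ge0$ and $\bar F(r^*-\cdot)\in\RV^0_\rho$.
\end{enumerate}
\end{proposition}

In (c), the inequality $\rho\ge0$ is assumed in \cite{HP10}. It holds automatically, because $X_i$ has upper endpoint $r^*$ and $\bar F_i(r^*-s)\le\Pr(D_i>1-s/r^*)=O(s^{\bar\alpha-\alpha_i})$.

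The lower tail depends on truncated negative moments of $R$. For $\gamma>0$ and $x>0$, set
\[
M_\gamma(x)=\E\{R^{-\gamma}\mathbf 1(R>x)\},\qquad
K_\gamma(x)=\E\{(1\wedge x/R)^\gamma\}=F(x)+x^\gamma M_\gamma(x).
\]

\begin{definition}
The radial variable satisfies condition $\cL{\gamma}$ if $M_\gamma\in\RV^0_0$, i.e., if $M_\gamma$ is slowly varying at zero.
\end{definition}

Conditions of this type are classical \cite[Section VIII.9]{F71}. The properties that we need are listed next.

\begin{lemma}\label{lem:L}
Condition $\cL{\gamma}$ holds if and only if $F(x)=o\{K_\gamma(x)\}$ as $x\downarrow0$. It implies $\cL{\gamma'}$ for all $\gamma'\in(0,\gamma)$. It is satisfied if $\E(R^{-\gamma})<\infty$, and also if $F\in\RV^0_\rho$ for some $\rho\ge\gamma$.
\end{lemma}

The following result turns Proposition~2 of \cite{BN17} into an equivalence. Closely related results on the lower tail of Beta products are given in \cite{H13}. It is proved in Appendix~\ref{app:A}, along with Lemma~\ref{lem:L}.

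\begin{proposition}\label{prop:marg}
For any $i\in\{1,\dots,d\}$, the variable $1/X_i$ is in a maximum domain of attraction if and only if one of the following holds.
\begin{enumerate}
\item[\rm(a)] $F\in\RV^0_\rho$ for some $\rho\in(0,\alpha_i)$. In this case $1/X_i\in\MDA(\Phi_\rho)$.
\item[\rm(b)] Condition $\cL{\alpha_i}$ is satisfied. In this case $1/X_i\in\MDA(\Phi_{\alpha_i})$.
\end{enumerate}
\end{proposition}

\section{Domains of attraction of Liouville copulas}\label{sec:3}

Let $V_i^+=\bar F_i(X_i)$ and $V_i^-=F_i(X_i)$; these variables are standard uniform. Let $C_0$ be an extreme-value copula with stable tail dependence function $\ell$, so that $C_0(\bs u)=\exp\{-\ell(-\log u_1,\dots,-\log u_d)\}$. Recall that $\hat C\in\MDA(C_0)$ if and only if, for all $\bs x\in[0,\infty)^d$,
\begin{equation}\label{eq:stdf}
\lim_{t\downarrow0}t^{-1}\Pr(V_i^+\le tx_i\text{ for some }i)=\ell(\bs x).
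\end{equation}
Likewise, $C\in\MDA(C_0)$ if and only if \eqref{eq:stdf} holds with $V_i^-$ in place of $V_i^+$. A vector with continuous margins is in a maximum domain of attraction if and only if its copula and all its margins are \cite[Chapter 5]{R87}.

For $\rho>-\min(\alpha_1,\dots,\alpha_d)$, the scaled extremal Dirichlet stable tail dependence function of \cite{BN17} is
\[
\ell^{\mathrm D}(\bs x;\rho,\bs\alpha)=\E\left\{\max_{1\le i\le d}\frac{x_iD_i^\rho}{\E(D_i^\rho)}\right\}.
\]
For $0\le\rho<\beta$, we also write
\[
\ell^{-}(\bs x;\rho,\bs\alpha)=\sum_{i:\,\alpha_i\le\rho}x_i+\E\left\{\max_{i:\,\alpha_i>\rho}\frac{x_iD_i^{-\rho}}{\E(D_i^{-\rho})}\right\}.
\]
In this model the components with $\alpha_i>\rho$ are scaled extremal Dirichlet with parameter $-\rho$, and the remaining ones are independent. At $\rho=0$, both functions equal $\max(x_1,\dots,x_d)$. We shall use the following known result.

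\begin{proposition}[\cite{BN17,EOW19}]\label{prop:known}
If $\bar F\in\RV_{-\rho}$ with $\rho\ge0$, then $\hat C$ has an attractor with stable tail dependence function $\ell^{\mathrm D}(\cdot;\rho,\bs\alpha)$. If $F\in\RV^0_\rho$ with $0\le\rho<\beta$, then $C$ has an attractor with stable tail dependence function $\ell^{-}(\cdot;\rho,\bs\alpha)$.
\end{proposition}

For $\rho>0$, these are Corollaries 2(a) and 1(a) in \cite{BN17}. For $\rho=0$, Proposition~1 in \cite{EOW19}, applied to $R(D_i,D_j)$ or to $R^{-1}(1/D_i,1/D_j)$, shows that every pair has tail dependence coefficient $1$. This gives \eqref{eq:stdf} with $\ell(\bs x)=\max(x_1,\dots,x_d)$.

One more condition is needed to state the main results.

\begin{definition}
The radial variable satisfies condition $\cU$ if, with the convention $0/0=0$,
\[
\lim_{x\to\infty}\frac{\bar F(\kappa x)}{\bar F(x)}=0\qquad\text{for every }\kappa>2.
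\]
\end{definition}

\begin{theorem}\label{thm:1}
Let $\hat C$ be the copula of $\bs X=R\bs D_{\bs\alpha}$, where $R$ is any strictly positive random variable. Then $\hat C$ is in the domain of attraction of an extreme-value copula $C_0$ if and only if one of the following two mutually exclusive conditions holds.
\begin{enumerate}
\item[\rm(a)] $\bar F\in\RV_{-\rho}$ for some $\rho\in[0,\infty)$. In this case $C_0$ has stable tail dependence function $\ell^{\mathrm D}(\cdot;\rho,\bs\alpha)$, and $C_0\ne\Pi$.
\item[\rm(b)] Condition $\cU$ is satisfied. In this case $C_0=\Pi$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:2}
Let $C$ be the survival copula of $\bs X=R\bs D_{\bs\alpha}$, where $R$ is any strictly positive random variable, and let $\beta$ be the second largest of $\alpha_1,\dots,\alpha_d$. Then $C$ is in the domain of attraction of an extreme-value copula $C_0$ if and only if one of the following two mutually exclusive conditions holds.
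\begin{enumerate}
\item[\rm(a)] $F\in\RV^0_\rho$ for some $\rho\in[0,\beta)$. In this case $C_0$ has stable tail dependence function $\ell^{-}(\cdot;\rho,\bs\alpha)$, and $C_0\ne\Pi$.
\item[\rm(b)] Condition $\cL{\beta}$ is satisfied. In this case $C_0=\Pi$.
\end{enumerate}
\end{theorem}

\begin{remark}
Whether $\hat C$ has an attractor depends on neither $d$ nor $\bs\alpha$. Condition $\cU$ holds whenever $R$ is bounded or $\bar F$ is rapidly varying, so it contains the Weibull and Gumbel cases of \cite{BN17}. It is strictly weaker than rapid variation; see Example~\ref{ex:1}. For $C$, the parameters matter only through $\beta$. In particular, $\E(R^{-\beta})<\infty$ already gives $C\in\MDA(\Pi)$, whereas Corollary~1(b) of \cite{BN17} asks for a moment of order larger than $\aM$.
\end{remark}

Together with Section~\ref{sec:2}, the theorems give the exact range of validity of Theorems 1 and 2 of \cite{BN17}, which concern the vectors $\bs X$ and $1/\bs X$.

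\begin{corollary}\label{cor:1}
The vector $\bs X$ is in a maximum domain of attraction $\MDA(H_0)$ if and only if one of the following holds.
\begin{enumerate}
\item[\rm(a)] $R\in\MDA(\Phi_\rho)$ for some $\rho>0$. Then $H_0$ has margins $\Phi_\rho$ and stable tail dependence function $\ell^{\mathrm D}(\cdot;\rho,\bs\alpha)$.
\item[\rm(b)] $R\in\MDA(\Lambda)$. Then $H_0(\bs x)=\prod_i\Lambda(x_i)$.
\item[\rm(c)] $r^*<\infty$ and $\bar F(r^*-\cdot)\in\RV^0_\rho$ for some $\rho\ge0$. Then $H_0(\bs x)=\prod_i\Psi_{\rho+\bar\alpha-\alpha_i}(x_i)$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:2}
The vector $1/\bs X$ is in a maximum domain of attraction $\MDA(H_0)$ if and only if one of the following holds.
\begin{enumerate}
\item[\rm(a)] $F\in\RV^0_\rho$ for some $\rho\in(0,\aM)$. Then $H_0$ has margins $\Phi_{\rho\wedge\alpha_i}$. Its stable tail dependence function is $\ell^-(\cdot;\rho,\bs\alpha)$ if $\rho<\beta$, and its copula is $\Pi$ if $\rho\ge\beta$.
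\item[\rm(b)] Condition $\cL{\aM}$ is satisfied. Then $H_0(\bs x)=\prod_i\Phi_{\alpha_i}(x_i)$.
\end{enumerate}
\end{corollary}

The theorems and corollaries are deduced in Appendix~\ref{app:B} from the results of the next section.

\section{The bivariate margins}\label{sec:4}

\subsection{Tail copulas}

Fix $i\ne j$ and a sign, and set $T_t^\pm(x,y)=t^{-1}\Pr(V_i^\pm\le tx,V_j^\pm\le ty)$. If $T_t^+$ converges pointwise on $[0,\infty)^2$ as $t\downarrow0$, its limit is the upper tail copula of $(X_i,X_j)$. The lower tail copula is the limit of $T_t^-$.

The functions $T_t^\pm$ are non-decreasing and $1$-Lipschitz in each argument. Hence any tail copula $T$ is continuous, and the convergence is locally uniform. Moreover, $T$ is homogeneous of order $1$. With $\lambda=T(1,1)$, it follows that
\begin{equation}\label{eq:bounds}
\lambda\,(x\wedge y)\le T(x,y)\le x\wedge y .
\end{equation}
By monotonicity, the tail copula exists and is identically zero if and only if $T^\pm_t(1,1)\to0$.

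\begin{proposition}\label{prop:up}
Let $i\neq j$.
\begin{enumerate}
\item[\rm(a)] The pair $(X_i,X_j)$ has a non-zero upper tail copula if and only if $\bar F\in\RV_{-\rho}$ for some $\rho\in[0,\infty)$.
\item[\rm(b)] It has upper tail copula zero if and only if $\cU$ holds.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:low}
Let $i\neq j$.
\begin{enumerate}
\item[\rm(a)] The pair $(X_i,X_j)$ has a non-zero lower tail copula if and only if $F\in\RV^0_\rho$ for some $\rho\in[0,\alpha_i\wedge\alpha_j)$.
\item[\rm(b)] It has lower tail copula zero if and only if $\cL{\alpha_i\wedge\alpha_j}$ holds.
\end{enumerate}
\end{proposition}

In particular, a non-zero tail copula for a single pair implies that the whole $d$-variate copula has an attractor in that tail.

\subsection{Rigidity of Liouville measures}

To prove the necessity of regular variation, we rescale the law of $R$ and pass to a limit along a subsequence. This produces an infinite measure of Liouville type, about which we know only that it becomes homogeneous when its margins are standardized. The next result shows that this property determines the margins. No density is assumed.

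\begin{proposition}\label{prop:rigid}
Let $B\sim\mathsf{Beta}(p,q)$ with $p,q>0$, let $\nu$ be a measure on $(0,\infty)$, and define a measure on $(0,\infty)^2$ by
\[
\Xi(A)=\int\Pr\{(rB,r(1-B))\in A\}\,\nu(\mathrm dr).
\]
Denote its margins by $\Xi_1$ and $\Xi_2$. Let either $g_k(x)=\Xi_k((0,x])$ for $k=1,2$, or $g_k(x)=\Xi_k((x,\infty))$ for $k=1,2$. Suppose that $g_1$ and $g_2$ are homeomorphisms of $(0,\infty)$ onto itself, and that the image $N$ of $\Xi$ under $(x,y)\mapsto(g_1(x),g_2(y))$ satisfies $N(sA)=sN(A)$ for all $s>0$ and all Borel sets $A$. Then $g_1(x)=cx^\sigma$ for some $c>0$ and $\sigma\ne0$.
\end{proposition}

The three propositions are proved in Appendix~\ref{app:C}. The proof of the last one leads to Eq.~\eqref{eq:FE} below. This is a version of the Olkin--Baker functional equation \cite{B76} in which the ratio $x/y$ is replaced by the unknown function $g_1(x)/g_2(y)$. As is customary for such equations \cite{J05}, we first show that solutions are smooth and then differentiate. Smoothness comes from the fact that the marginal densities of $\Xi$ are fractional integrals of the radial measure.

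\section{Examples}\label{sec:5}

The first two examples show that parts (b) of the theorems cover new cases, and that a Liouville copula may have no attractor. They are valid for all $d$ and $\bs\alpha$.

\begin{example}\label{ex:1}
Let $q>1$ and let $\Pr(R=q^n)$ be proportional to $e^{-n^2}$ for $n\ge1$. Since $\Pr(R>q^n)/\Pr(R\ge q^n)\to0$, the variable $R$ is in no maximum domain of attraction. The ratio $\bar F(\kappa x)/\bar F(x)$ tends to zero if $\kappa\ge q$, and equals $1$ at $x=q^n$ if $1<\kappa<q$. By Theorem~\ref{thm:1}, $\hat C\in\MDA(\Pi)$ when $q\le2$, while $\hat C$ has no attractor when $q>2$.
\end{example}

\begin{example}\label{ex:2}
Let $\rho>0$ and let $\Pr(R=2^{-n})$ be proportional to $2^{-n\rho}$ for $n\ge1$. Then $F$ is not regularly varying at zero. The function $M_\beta(x)$ is proportional to $\sum_{n:\,2^{-n}>x}2^{n(\beta-\rho)}$, which is slowly varying exactly when $\rho\ge\beta$. By Theorem~\ref{thm:2}, $C\in\MDA(\Pi)$ when $\rho\ge\beta$, while $C$ has no attractor when $\rho<\beta$. For $\beta\le\rho\le\aM$, neither hypothesis of Theorem~2 in \cite{BN17} is met. For $\rho=\aM$, even the vector $1/\bs X$ is in a domain of attraction, by Corollary~\ref{cor:2}(b).
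\end{example}

The last example shows that the tail copula in Proposition~\ref{prop:up}(a) cannot be replaced by the tail dependence coefficient.

\begin{example}
Let $d=2$, $\bs\alpha=(1,1)$, and let $\Pr(R=2^n)$ be proportional to $2^{-n\rho}$ for $n\ge1$, where $\rho>0$. For $x\ge1$ one has $\bar F(2x)=2^{-\rho}\bar F(x)$, and hence
\[
\Pr(X_1>x,X_2>x)=\bar F_1(2x)=2^{-\rho}\bar F_1(x).
\]
Thus $T_t^+(1,1)\to2^{-\rho}$. However, $\bar F$ is not regularly varying and $\cU$ fails, so $\hat C$ has no attractor.
\end{example}

\section{Discussion}\label{sec:6}

Theorems~\ref{thm:1} and~\ref{thm:2} decide, for every Liouville copula and each of its two tails, whether an attractor exists, and identify it when it does. The list of limits in \cite{BN17}, with the comonotone case $\rho=0$ included, turns out to be complete. For modeling, this means that regular variation of the radial variable is not an additional hypothesis: it holds as soon as a Liouville copula is assumed to have an attractor other than independence.

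The results concern first-order limits only. Under $\cU$ or $\cL{\beta}$, they do not give the rate at which joint tail probabilities vanish. Such rates are obtained under further assumptions in \cite{CS09,EOW19,Hua16}, and we have not examined whether those assumptions are necessary.

\appendix

\section{Proofs from Section \ref{sec:2}}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:L}]
The relation $F=o(K_\gamma)$ is the same as $F(x)=o\{x^\gamma M_\gamma(x)\}$. If it holds, the bound $0\le M_\gamma(x/2)-M_\gamma(x)\le(2/x)^\gamma F(x)$ gives $M_\gamma(x/2)/M_\gamma(x)\to1$. Being monotone, $M_\gamma$ is then slowly varying. Conversely, assume $\cL{\gamma}$ and let $0<\varepsilon<2^\gamma-1$. For all small $x$ one has $M_\gamma(x/2)\le(1+\varepsilon)M_\gamma(x)$, and so
\[
F(x)\le\sum_{k\ge0}(2^{-k}x)^\gamma\{M_\gamma(2^{-k-1}x)-M_\gamma(2^{-k}x)\}
\le\frac{\varepsilon\,x^\gamma M_\gamma(x)}{1-(1+\varepsilon)2^{-\gamma}} .
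\]
This proves the equivalence. The second claim follows because $K_{\gamma'}\ge K_\gamma$.

If $\E(R^{-\gamma})<\infty$, then $M_\gamma$ has a finite positive limit at zero. If $F\in\RV^0_\rho$ with $\rho\ge\gamma$, Fatou's lemma applied to $K_\gamma(x)=\int_1^\infty F(xs)\gamma s^{-\gamma-1}\dd s$ shows that $K_\gamma(x)/F(x)\to\infty$.
\end{proof}

The next two lemmas are also used in Appendix~\ref{app:C}. For a measure $\mu$ on $(0,\infty)$ and $x>0$, write
\begin{equation}\label{eq:gk}
g_k^+(x)=\int\Pr(rD_k>x)\,\mu(\mathrm dr),\qquad g_k^-(x)=\int\Pr(rD_k\le x)\,\mu(\mathrm dr).
\end{equation}
There is a constant $b_k>0$ such that $\Pr(D_k\le z)\sim b_kz^{\alpha_k}$ as $z\downarrow0$. Therefore, for all $z,x>0$,
\begin{equation}\label{eq:compare}
c\,(1\wedge z)^{\alpha_k}\le\Pr(D_k\le z)\le c'(1\wedge z)^{\alpha_k},\qquad
c\,K_{\alpha_k}(x)\le F_k(x)\le c'K_{\alpha_k}(x).
\end{equation}
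If either $g_k^+$ or $g_k^-$ is finite everywhere, then $\mu$ is finite on compact sets and $\int_1^\infty r^{-\alpha_k}\mu(\mathrm dr)<\infty$. If $g_k^-$ is finite, \eqref{eq:compare} and dominated convergence give
\begin{equation}\label{eq:ends}
g_k^-(x)\to0\quad(x\downarrow0),\qquad x^{-\alpha_k}g_k^-(x)\to0\quad(x\to\infty).
\end{equation}

The first lemma is a form of the known invertibility of Beta scaling; cf.\ \cite{HP10,JMRS09}.

\begin{lemma}\label{lem:cancel}
Suppose that $g_k^+(x)=cx^\sigma$ for all $x>0$ with $\sigma<0$, or that $g_k^-(x)=cx^\sigma$ for all $x>0$ with $\sigma>0$. Then $\sigma<\alpha_k$ and $\mu(\mathrm dr)=c'r^{\sigma-1}\dd r$.
\end{lemma}

\begin{proof}
The inequality $\sigma<\alpha_k$ is trivial in the first case and follows from \eqref{eq:ends} in the second. For the measure $r^{\sigma-1}\dd r$, the relevant function in \eqref{eq:gk} equals $\E(D_k^{-\sigma})x^\sigma/|\sigma|$, which is finite. It thus suffices to show that $\mu$ can be recovered from the measure $\int\Pr(rD_k\in\cdot)\,\mu(\mathrm dr)$.

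Choose an integer $n>1+\bar\alpha-\alpha_k$, and let $B'\sim\mathsf{Beta}(\bar\alpha,n-\bar\alpha+\alpha_k)$ be independent of $D_k$. Then $D_kB'\sim\mathsf{Beta}(\alpha_k,n)$. The above measure determines $\int\Pr(rD_kB'\in\cdot)\,\mu(\mathrm dr)$, whose density is a fixed multiple of
\[
x^{\alpha_k-1}\int(r-x)_+^{n-1}r^{1-\alpha_k-n}\,\mu(\mathrm dr).
\]
The integral is locally bounded in $x$. Its $n$th derivative in the sense of distributions is the measure $(-1)^n(n-1)!\,r^{1-\alpha_k-n}\mu(\mathrm dr)$, which determines $\mu$.
\end{proof}

\begin{lemma}\label{lem:compact}
Fix $i$ and write $\alpha=\alpha_i$. Let $s_n\to0$ be positive and set $t_n=K_\alpha(s_n)$. There exist a subsequence, numbers $m,m'\ge0$ and a measure $\mu$ on $(0,\infty)$ such that the probability measures
\[
\pi_n(\mathrm dr)=t_n^{-1}(1\wedge r^{-\alpha})\Pr(R/s_n\in\mathrm dr)
\]
converge weakly on $[0,\infty]$ to the probability measure $m\delta_0+(1\wedge r^{-\alpha})\mu(\mathrm dr)+m'\delta_\infty$. Along this subsequence,
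\begin{align}
F(s_nx)/t_n&\to m+\mu((0,x])&&\text{whenever }\mu(\{x\})=0,\label{eq:limF}\\
F_i(s_nx)/t_n&\to h(x):=m+g_i^-(x)+m'b_ix^\alpha\in(0,\infty)&&\text{for all }x>0.\label{eq:limFi}
\end{align}
\end{lemma}

\begin{proof}
The subsequence exists because $[0,\infty]$ is compact. The left-hand sides are the $\pi_n$-integrals of $(1\vee r^\alpha)\mathbf 1(r\le x)$ and $(1\vee r^\alpha)\Pr(rD_i\le x)$. The first function is bounded, and continuous except at $x$. The second extends to a positive continuous function on $[0,\infty]$, with values $1$ at $0$ and $b_ix^\alpha$ at $\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:marg}]
The sufficiency of (a) is Proposition~2(a) of \cite{BN17}. For the rest, write $\alpha=\alpha_i$, take any positive sequence $s_n\to0$, and pass to a subsequence as in Lemma~\ref{lem:compact}.

Assume (b). Since $K_\alpha(s_nx)\le(1\vee x^\alpha)t_n$, Lemma~\ref{lem:L} and \eqref{eq:limF} give $m=0$ and $\mu=0$. By \eqref{eq:limFi}, $F_i(s_nx)/F_i(s_n)\to x^\alpha$. The original sequence was arbitrary, so $F_i\in\RV^0_\alpha$, i.e., $1/X_i\in\MDA(\Phi_\alpha)$.

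Conversely, suppose that $1/X_i$ is in a maximum domain of attraction. By \eqref{eq:compare}, $F_i(x)\ge cx^\alpha$ for $x\le1$. Thus $1/X_i$ is unbounded and its tail is not rapidly varying, which excludes the Weibull and Gumbel domains. Hence $F_i\in\RV^0_\rho$ for some $\rho>0$, and $h(x)=h(1)x^\rho$. By \eqref{eq:ends}, $m=0$ and $x^{-\alpha}h(x)\to m'b_i$ as $x\to\infty$, so that $\rho\le\alpha$.

If $\rho=\alpha$, then $m'b_i=h(1)$, so $\mu=0$ and $F(s_n)/t_n\to0$. If $\rho<\alpha$, then $m'=0$, Lemma~\ref{lem:cancel} gives $\mu(\mathrm dr)=cr^{\rho-1}\dd r$, and $F(s_nx)/F(s_n)\to x^\rho$ by \eqref{eq:limF}. As the sequence was arbitrary, (b) holds in the first case and (a) in the second.
\end{proof}

\section{Proofs from Section \ref{sec:3}}\label{app:B}

We use two elementary facts. First, if \eqref{eq:stdf} holds, then by inclusion--exclusion each pair has the tail copula $x+y-\ell(x\bs e_i+y\bs e_j)$, where $\bs e_1,\dots,\bs e_d$ are the unit vectors. Second, by the Bonferroni inequalities, \eqref{eq:stdf} holds with $\ell(\bs x)=x_1+\dots+x_d$ if and only if all pairs have tail copula zero. Both facts are valid for either sign.

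\begin{proof}[Proof of Theorem~\ref{thm:1}]
If $\hat C$ has an attractor, then $(X_1,X_2)$ has an upper tail copula, and Proposition~\ref{prop:up} yields (a) or (b). Under (a), the attractor is given by Proposition~\ref{prop:known}, and it differs from $\Pi$ by Proposition~\ref{prop:up}(a). Under (b), all upper tail copulas vanish by Proposition~\ref{prop:up}(b), so $\hat C\in\MDA(\Pi)$. The two cases exclude each other because the limits differ.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Choose $i\ne j$ with $\alpha_i\wedge\alpha_j=\beta$. If $C$ has an attractor, then $(X_i,X_j)$ has a lower tail copula, and Proposition~\ref{prop:low} yields (a) or (b). Under (a), the attractor is given by Proposition~\ref{prop:known}, and it differs from $\Pi$ by Proposition~\ref{prop:low}(a). Under (b), Lemma~\ref{lem:L} shows that $\cL{\alpha_k\wedge\alpha_l}$ holds for all $k\ne l$. All lower tail copulas then vanish, so $C\in\MDA(\Pi)$. Again the two cases exclude each other because the limits differ.
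\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:1} and~\ref{cor:2}]
By Proposition~\ref{prop:HP}, the conditions of Corollary~\ref{cor:1} are necessary and sufficient for all margins of $\bs X$ to be in a domain of attraction. Theorem~\ref{thm:1} then gives the limiting copula, since $\cU$ holds in cases (b) and (c).

In Corollary~\ref{cor:2}, necessity follows from Proposition~\ref{prop:marg} applied to an index $i$ with $\alpha_i=\aM$. For sufficiency, Lemma~\ref{lem:L} shows that $\cL{\gamma}$ holds for all $\gamma\le\rho$ in case (a), and for all $\gamma\le\aM$ in case (b). The limiting margins are then given by Proposition~\ref{prop:marg}, and the limiting copula by Theorem~\ref{thm:2}.
\end{proof}

\section{Proofs from Section \ref{sec:4}}\label{app:C}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Put $\omega(\mathrm dr)=r^{1-p-q}\nu(\mathrm dr)/\mathrm B(p,q)$, where $\mathrm B$ is the Beta function. Then
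\begin{equation}\label{eq:Xi}
\Xi(A)=\int\!\!\int_0^r\mathbf 1\{(x,r-x)\in A\}\,x^{p-1}(r-x)^{q-1}\dd x\;\omega(\mathrm dr).
\end{equation}
As $g_1$ is finite and strictly monotone, $\omega$ is finite on compact sets and has unbounded support. The margins of $\Xi$ have the densities
\begin{equation}\label{eq:dens}
f_1(x)=x^{p-1}\int_{(x,\infty)}(r-x)^{q-1}\omega(\mathrm dr),\qquad
f_2(y)=y^{q-1}\int_{(y,\infty)}(r-y)^{p-1}\omega(\mathrm dr).
\end{equation}
These are locally integrable on $(0,\infty)$. Because the support of $\omega$ is unbounded, they are also bounded away from zero on compact sets.

Let $a=\pm\log g_1$ and $b=\pm\log g_2$, with the common sign that makes them increasing. They are locally absolutely continuous homeomorphisms of $(0,\infty)$ onto $\R$. Their derivatives $a'=f_1/g_1$ and $b'=f_2/g_2$ are locally bounded away from zero, so their inverses are locally Lipschitz. Similarly, for each $r>0$,
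\[
z_r(x)=a(x)-b(r-x)
\]
is a locally absolutely continuous increasing homeomorphism of $(0,r)$ onto $\R$ with a locally Lipschitz inverse. Thus $z_r$ and $z_r^{-1}$ both map Lebesgue null sets to null sets. Also, the preimage of a null set under $(x,y)\mapsto a(x)-b(y)$ is a planar null set.

\medskip\noindent\emph{Step 1: a functional equation.}
Define a probability measure on $\R$ by
\[
Q(E)=\Xi\{(x,y):g_1(x)\le1,\ a(x)-b(y)\in E\}.
\]
The difference $a(x)-b(y)$ is a function of $g_1(x)/g_2(y)$. The homogeneity of $N$ therefore gives $\Xi\{g_1(x)\le s,\ a(x)-b(y)\in E\}=sQ(E)$ for all $s>0$. In other words, the bijection $(x,y)\mapsto(g_1(x),a(x)-b(y))$ maps $\Xi$ to the product of Lebesgue measure and $Q$.

If $E$ is a null set, so is $z_r^{-1}(E)$ for every $r$, and \eqref{eq:Xi} gives $Q(E)=0$. Hence $Q$ has a density $\phi$. Changing variables one coordinate at a time shows that $\Xi$ has the density $f_1(x)b'(y)\phi\{a(x)-b(y)\}$. Since $\nu$ is the image of $\Xi$ under $(x,y)\mapsto x+y$, it follows that $\omega$ has a density $w$. Comparison with \eqref{eq:Xi} gives, for almost all $(x,y)\in(0,\infty)^2$,
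\begin{equation}\label{eq:FE}
x^{p-1}y^{q-1}w(x+y)=f_1(x)\,b'(y)\,\phi\{a(x)-b(y)\}.
\end{equation}
By Fubini's theorem, we can fix $r_0$ such that $w(r_0)<\infty$ and, for almost all $x\in(0,r_0)$,
\begin{equation}\label{eq:line}
\phi\{z_{r_0}(x)\}=w(r_0)\,\frac{x^{p-1}(r_0-x)^{q-1}}{f_1(x)\,b'(r_0-x)}.
\end{equation}
This determines $\phi$ almost everywhere on $\R$. In particular $w(r_0)>0$.

\medskip\noindent\emph{Step 2: $w$ is locally bounded.}
By \eqref{eq:line}, $\phi$ has a locally bounded version. By \eqref{eq:FE}, on each compact subset of $(0,\infty)^2$ one then has $w(x+y)\le cf_1(x)f_2(y)$ almost everywhere. So for almost all $r$ in a given compact subset of $(0,\infty)$,
\[
\frac r3\,w(r)^{1/2}\le c\int_{r/3}^{2r/3}\{f_1(x)f_2(r-x)\}^{1/2}\dd x
\le c\left\{\int_{r/3}^{2r/3}f_1(x)\dd x\int_{r/3}^{2r/3}f_2(y)\dd y\right\}^{1/2}.
\]
The right-hand side is locally bounded in $r$, so $w$ has a locally bounded version.

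\medskip\noindent\emph{Step 3: all functions in \eqref{eq:FE} are smooth and positive.}
For non-integer $s>0$, let $\mathcal C^s$ be the class of functions whose derivative of order $\lfloor s\rfloor$ exists and is locally H\"older with exponent $s-\lfloor s\rfloor$. Let $\mathcal C^0$ denote here the locally bounded measurable functions. Fix an irrational $\delta\in(0,p\wedge q\wedge1)$, so that $n\delta$ is not an integer for $n\ge1$. We show that if $w$ has a version in $\mathcal C^{n\delta}$ for some $n\ge0$, then it has one in $\mathcal C^s$ with $s=(n+1)\delta$.

By \eqref{eq:dens}, $x^{1-p}f_1(x)=\int_0^\infty t^{q-1}w(x+t)\dd t$. Split the kernel as $\chi(t)t^{q-1}+\{1-\chi(t)\}t^{q-1}$, where $\chi$ is smooth, compactly supported and equal to $1$ near $0$, and extend both parts by zero to $t\le0$. The second part is smooth, and each of its derivatives is $O\{(1+t)^{q-1}\}$ for $t>0$. Since $f_1$ is finite almost everywhere,
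\begin{equation}\label{eq:int}
\int_1^\infty r^{q-1}w(r)\dd r<\infty .
\end{equation}
Hence the second part contributes an infinitely differentiable function of $x$.

For $x$ in a compact set, the contribution of the first part is a convolution $J*\tilde w$. Here $\tilde w\in\mathcal C^{n\delta}$ is $w$ multiplied by a smooth cutoff with compact support in $(0,\infty)$, and $J$ is the reflection of $\chi(t)t^{q-1}\mathbf 1(t>0)$. If $\Delta_\varepsilon$ denotes the difference operator with step $\varepsilon$, then $\|\Delta_\varepsilon J\|_1=O(|\varepsilon|^\delta)$. With $l=\lfloor n\delta\rfloor$, it follows that
\[
\|\Delta_\varepsilon^2(J*\tilde w)^{(l)}\|_\infty
\le\|\Delta_\varepsilon J\|_1\,\|\Delta_\varepsilon\tilde w^{(l)}\|_\infty=O(|\varepsilon|^{s-l}).
\]
A bounded continuous function whose second differences are uniformly $O(|\varepsilon|^\gamma)$, where $\gamma\in(0,2)$ and $\gamma\ne1$, belongs to $\mathcal C^\gamma$ \cite[Chapter V, Section 4]{St70}. Thus $f_1\in\mathcal C^s$, and in the same way $f_2\in\mathcal C^s$.

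Consequently $a,b\in\mathcal C^{s+1}$, and $z_{r_0}$ is a $\mathcal C^{s+1}$ diffeomorphism. By \eqref{eq:line}, $\phi$ has a positive version in $\mathcal C^s$. With this version, the right-hand side of \eqref{eq:FE} divided by $x^{p-1}y^{q-1}$ is a positive function $W(x,y)$ of class $\mathcal C^s$. It is constant on almost every segment $x+y=r$, and hence by continuity on all of them. So $r\mapsto W(r/2,r/2)$ is a positive version of $w$ in $\mathcal C^s$, for which \eqref{eq:FE} holds everywhere.

Step~2 starts the induction. We conclude that $w,\phi,f_1,f_2,a',b'$ are positive and infinitely differentiable, and that \eqref{eq:FE} holds for all $x,y>0$.

\medskip\noindent\emph{Step 4: solution of the equation.}
Let $u=1/a'$ and $v=1/b'$. These functions are positive on $(0,\infty)$. Since $a$ and $b$ map onto $\R$,
\begin{equation}\label{eq:complete}
\int_0^1\frac{\mathrm dx}{u(x)}=\int_1^\infty\frac{\mathrm dx}{u(x)}=\infty,
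\end{equation}
and likewise for $v$. In particular, neither function is constant.

Take logarithms in \eqref{eq:FE} and apply the operator $u(x)\partial_x+v(y)\partial_y$, which annihilates $a(x)-b(y)$. It follows that $\{u(x)+v(y)\}(\log w)'(x+y)$ is the sum of a function of $x$ and a function of $y$. Applying $\partial_x\partial_y$ and writing $\psi=(\log w)''$, we obtain
\[
\{u'(x)+v'(y)\}\,\psi(x+y)+\{u(x)+v(y)\}\,\psi'(x+y)=0.
\]
On the diagonal $x=y$, this is a homogeneous linear differential equation for $\psi$. So $\psi$ vanishes either everywhere or nowhere. In the former case $w(r)=ce^{\xi r}$, where $\xi<0$ by \eqref{eq:int}. Then $\Xi$ is a finite measure, which is impossible because $g_1$ is unbounded.

Hence $\psi$ has no zero, and $\{u'(x)+v'(y)\}/\{u(x)+v(y)\}$ is a function of $x+y$. Equating its two partial derivatives gives
\begin{equation}\label{eq:uv}
\{u''(x)-v''(y)\}\{u(x)+v(y)\}=u'(x)^2-v'(y)^2.
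\end{equation}
Applying $\partial_x\partial_y$ once more yields $u'''(x)v'(y)=v'''(y)u'(x)$. As $u$ and $v$ are not constant, there is a single $\theta\in\R$ such that $u'''=\theta u'$ and $v'''=\theta v'$. Thus $u$ and $v$ extend smoothly to $\R$ as solutions of this equation, and \eqref{eq:complete} forces $u(0)=v(0)=0$. There are three cases.

\smallskip
\emph{Case I: $\theta<0$.} Then $u$ is periodic, so it has a zero in $(0,\infty)$. This is a contradiction.

\smallskip
\emph{Case II: $\theta=\tau^2$ with $\tau>0$.} Then $u$ and $v$ are linear combinations of $1$, $e^{\tau x}$ and $e^{-\tau x}$. Positivity and \eqref{eq:complete} exclude the term $e^{\tau x}$. So $u(x)=c(1-e^{-\tau x})$ and $v(y)=c'(1-e^{-\tau y})$ with $c,c'>0$. Letting $x\to\infty$ and $y\to0$ in \eqref{eq:uv} gives $cc'\tau^2=-(c'\tau)^2$, again a contradiction.

\smallskip
\emph{Case III: $\theta=0$.} Then $u$ is a polynomial of degree at most two. Positivity and \eqref{eq:complete} exclude the quadratic term, so $u(x)=cx$. Therefore $\pm\log g_1(x)=c^{-1}\log x+\text{constant}$, as claimed.
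\end{proof}

The next lemma puts Proposition~\ref{prop:rigid} in the form needed for both tails. Fix $i\ne j$. In addition to \eqref{eq:gk}, write
\[
G^+(x,y)=\int\Pr(rD_i>x,rD_j>y)\,\mu(\mathrm dr),\qquad
G^-(x,y)=\int\Pr(rD_i\le x,rD_j\le y)\,\mu(\mathrm dr).
\]

\begin{lemma}\label{lem:limit}
Fix a sign, and let $T$ be a tail copula with $\lambda=T(1,1)>0$. Let $m\ge0$ and let $\mu$ be a measure on $(0,\infty)$, not both zero. Suppose that $g_i^\pm$ and $g_j^\pm$ are finite and that, for all $x,y>0$,
\begin{equation}\label{eq:key}
m+G^\pm(x,y)=T\{m+g_i^\pm(x),\,m+g_j^\pm(y)\}.
\end{equation}
\begin{enumerate}
\item[\rm(i)] If $\lambda=1$, then $\mu=0$.
\item[\rm(ii)] If $\lambda<1$, then $m=0$ and $\mu(\mathrm dr)=cr^{\sigma-1}\dd r$. Here $\sigma<0$ for the sign $+$, and $0<\sigma<\alpha_i$ for the sign $-$. The number $\sigma$ is determined by $T$, $\alpha_i$ and the sign.
\end{enumerate}
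\end{lemma}

\begin{proof}
We drop the sign from the notation. Suppose that $\mu\ne0$, and choose $x$ with $\mu((x,\infty))>0$. For $r>x$, each of the events $\{rD_i\le x<rD_j\}$ and $\{rD_j\le x<rD_i\}$ has positive probability. Hence $G(x,x)<g_i(x)\wedge g_j(x)$, and \eqref{eq:key} and \eqref{eq:bounds} give $\lambda<1$. This proves (i).

Now let $\lambda<1$. The functions $g_i(x)$, $g_j(x)$ and $G(x,x)$ are continuous and monotone. All three tend to $0$ at one end of $(0,\infty)$, and to the total mass $|\mu|$ at the other. At the first end, \eqref{eq:key} gives $m=\lambda m$, so $m=0$ and $\mu\ne0$. If $|\mu|$ were finite, the other end would give $|\mu|=\lambda|\mu|$. Hence $|\mu|=\infty$.

Next, the support of $\mu$ is unbounded. For the sign $-$, this holds because $\mu((0,x])\le g_i(x)<\infty$. For the sign $+$, suppose that the support has a finite supremum $r_1$, and take $x\in(r_1/2,r_1)$. Then $G(x,x)=0$ while $g_i(x)$ and $g_j(x)$ are positive, which contradicts \eqref{eq:key} and \eqref{eq:bounds}. It follows that $g_i$ and $g_j$ are strictly monotone, so they are homeomorphisms of $(0,\infty)$ onto itself.

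Write $(D_i,D_j)=S(B,1-B)$, where $S=D_i+D_j$ is independent of $B\sim\mathsf{Beta}(\alpha_i,\alpha_j)$, and let $\nu=\int\Pr(rS\in\cdot)\,\mu(\mathrm dr)$. In the notation of Proposition~\ref{prop:rigid}, the marginal functions of $\Xi$ are $g_i$ and $g_j$, and \eqref{eq:key} states that $N((0,s]\times(0,t])=T(s,t)$ for all $s,t>0$. So $N$ is homogeneous, and the proposition gives $g_i(x)=cx^\sigma$. The sign of $\sigma$ is fixed by the direction of monotonicity of $g_i$. Lemma~\ref{lem:cancel} yields the form of $\mu$ and the bound $\sigma<\alpha_i$.

It remains to recover $\sigma$ from $T$. Both $g_i$ and $g_j$ are now multiples of $x^\sigma$, and the density of $\Xi$ is a multiple of $x^{\alpha_i-1}y^{\alpha_j-1}(x+y)^{\sigma-\alpha_i-\alpha_j}$. Hence the density of $N$ satisfies
\[
\partial_1\partial_2T(s,1)\sim c\,s^{\alpha_i/\sigma-1}
\]
as $s\to\infty$ for the sign $+$, and as $s\downarrow0$ for the sign $-$. This determines $\sigma$.
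\end{proof}

In the two remaining proofs, we use repeatedly that the events $\{X_k>x\}$ and $\{V_k^+\le\bar F_k(x)\}$ coincide almost surely, as do $\{X_k\le x\}$ and $\{V_k^-\le F_k(x)\}$.

\begin{proof}[Proof of Proposition~\ref{prop:up}]
For $\theta>1$, let $c_\theta=\min_k\Pr(D_k>1/\theta)>0$. Then for all $x>0$ and all $k$,
\begin{equation}\label{eq:sandwich}
c_\theta\bar F(\theta x)\le\bar F_k(x)\le\bar F(x).
\end{equation}

We begin with part (b). Assume $\cU$, and choose $x_t,y_t$ such that $\bar F_i(x_t)=\bar F_j(y_t)=t$. Then $z=x_t\wedge y_t\to r^*$ as $t\downarrow0$. Since $X_i+X_j\le R$, the event $\{X_i>z,X_j>z\}$ implies $R>2z$. If $r^*<\infty$, this gives $T_t^+(1,1)=0$ for small $t$. If $r^*=\infty$, then for any $\kappa>2$,
\[
t\,T_t^+(1,1)\le\Pr(X_i>z,X_j>z)\le\Pr(D_i\wedge D_j>1/\kappa)\,\bar F(2z)+\bar F(\kappa z).
\]
By \eqref{eq:sandwich}, $\bar F(\theta z)\le t/c_\theta$ for every $\theta>1$. Taking $\theta\in(1,\kappa/2)$ and using $\cU$, we find that $\bar F(\kappa z)=o\{\bar F(\theta z)\}=o(t)$. Taking $\theta=2$ then gives
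\[
\limsup_{t\downarrow0}T_t^+(1,1)\le\Pr(D_i\wedge D_j>1/\kappa)/c_2 .
\]
The right-hand side tends to zero as $\kappa\downarrow2$.

If $\cU$ fails, there are $\kappa>2$ and $x_n\to\infty$ such that $\bar F(\kappa x_n)\ge c\bar F(x_n)>0$. With $t_n=\bar F(x_n)$, the upper bound in \eqref{eq:sandwich} gives
\[
T_{t_n}^+(1,1)\ge\Pr(X_i>x_n,X_j>x_n)/t_n\ge c\Pr(D_i\wedge D_j>1/\kappa)>0 .
\]
This proves (b).

In part (a), sufficiency follows from Proposition~\ref{prop:known}, which gives $T(1,1)=\E\min_{k=i,j}\{D_k^\rho/\E(D_k^\rho)\}>0$. Conversely, suppose that the upper tail copula $T$ exists and that $\lambda=T(1,1)>0$. By (b), $r^*=\infty$. For large $x$,
\[
\bar F(2x)\ge\Pr(X_i>x,X_j>x)\ge\frac\lambda2\{\bar F_i(x)\wedge\bar F_j(x)\}\ge\frac\lambda2\,c_{3/2}\,\bar F(3x/2).
\]
By iteration, $\bar F(sx)/\bar F(s)$ remains bounded as $s\to\infty$, for each $x>0$. (An analogous bound for elliptical vectors is due to Schmidt \cite{S02}.)

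Let $s_n\to\infty$ and $t_n=\bar F(s_n)$. By Helly's theorem, along a subsequence, $\bar F(s_nx)/t_n$ converges to a finite, non-increasing, right-continuous function $f(x)$ at all its continuity points. Write $f(x)=m+\mu((x,\infty))$, where $m=\lim_{x\to\infty}f(x)$. Note that $f\ge1$ on $(0,1)$ and $f\le1$ on $(1,\infty)$. The variables $x/D_k$ and $(x/D_i)\vee(y/D_j)$ are continuously distributed and at least $x$. Dominated convergence therefore gives, for $k=i,j$,
\[
\frac{\bar F_k(s_nx)}{t_n}=\frac{\E\bar F(s_nx/D_k)}{t_n}\to m+g_k^+(x),\qquad
\frac{\Pr(X_i>s_nx,X_j>s_ny)}{t_n}\to m+G^+(x,y).
\]
The last ratio equals $T^+_{t_n}\{\bar F_i(s_nx)/t_n,\bar F_j(s_ny)/t_n\}$. Since $T_t^+\to T$ locally uniformly, \eqref{eq:key} holds.

By Lemma~\ref{lem:limit}, $f(x)=cx^{-\rho}$, where $\rho=0$ if $\lambda=1$ and $\rho=-\sigma>0$ otherwise. The bounds on $f$ force $c=1$. The index $\rho$ is determined by $T$, so it does not depend on the sequence $(s_n)$ or on the subsequence. Hence $\bar F\in\RV_{-\rho}$.
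\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Assume without loss of generality that $\alpha:=\alpha_i\le\alpha_j$. We first show that there is a function $\eta$, with $\eta(\kappa)\to0$ as $\kappa\to\infty$, such that
\begin{equation}\label{eq:eta}
\Pr(D_i\le1/\kappa,D_j\le z)\le\eta(\kappa)\Pr(D_j\le z)\qquad\text{for all }\kappa,z>0 .
\end{equation}
The variable $Y=D_i/(1-D_j)$ is positive and independent of $D_j$. For $z\le1/2$, the left-hand side is thus at most $\Pr(Y\le2/\kappa)\Pr(D_j\le z)$. For $z>1/2$, it is at most $\Pr(D_i\le1/\kappa)$. So one can take $\eta(\kappa)=\Pr(Y\le2/\kappa)+\Pr(D_i\le1/\kappa)/\Pr(D_j\le1/2)$. Conditioning on $R$ and using \eqref{eq:eta} on the event $\{R>\kappa x\}$, we get, for all $x,y,\kappa>0$,
\begin{equation}\label{eq:split}
\Pr(X_i\le x,X_j\le y)\le\Pr(X_i\le x,R\le\kappa x)+\eta(\kappa)F_j(y).
\end{equation}

To prove (b), assume $\cL{\alpha}$ and choose $x_t,y_t$ such that $F_i(x_t)=F_j(y_t)=t$. Then $x_t\to0$ as $t\downarrow0$. For fixed $\kappa\ge1$, \eqref{eq:compare} gives $K_\alpha(\kappa x_t)\le\kappa^\alpha K_\alpha(x_t)=O(t)$. Hence $F(\kappa x_t)=o(t)$ by Lemma~\ref{lem:L}. By \eqref{eq:split}, $\limsup_{t\downarrow0}T_t^-(1,1)\le\eta(\kappa)$, and $\kappa$ is arbitrary.

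If $\cL{\alpha}$ fails, there is a sequence $x_n\to0$ with $F(x_n)\ge cK_\alpha(x_n)$. Let $t_n=F_i(x_n)\vee F_j(x_n)$. Then $t_n\le c'K_\alpha(x_n)$, by \eqref{eq:compare} and because $K_{\alpha_j}\le K_\alpha$. Therefore
\[
T_{t_n}^-(1,1)\ge\Pr(X_i\le x_n,X_j\le x_n)/t_n\ge F(x_n)/t_n\ge c/c'.
\]
This proves (b).

In part (a), sufficiency again follows from Proposition~\ref{prop:known}, which gives $T(1,1)=\E\min_{k=i,j}\{D_k^{-\rho}/\E(D_k^{-\rho})\}>0$. Conversely, suppose that the lower tail copula $T$ exists and that $\lambda=T(1,1)>0$. Let $s_n\to0$ be positive, and take a subsequence and $t_n,\pi_n,m,m',\mu,h$ as in Lemma~\ref{lem:compact}. Note that $t_n\to0$.

We claim that $m'=0$. Fix $x>0$, and choose $y_n$ such that $F_j(y_n)=F_i(s_nx)$. By \eqref{eq:limFi},
\[
\Pr(X_i\le s_nx,X_j\le y_n)/t_n\to\lambda h(x).
\]
The function $(1\vee r^\alpha)\Pr(rD_i\le x)\mathbf 1(r\le\kappa x)$ is bounded and upper semicontinuous on $[0,\infty]$, and it vanishes at $\infty$. The weak convergence of $\pi_n$ thus gives
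\[
\limsup_{n\to\infty}\Pr(X_i\le s_nx,R\le\kappa s_nx)/t_n\le m+g_i^-(x).
\]
Now \eqref{eq:split} yields $\lambda h(x)\le m+g_i^-(x)+\eta(\kappa)h(x)$. Letting $\kappa\to\infty$, we obtain
\[
\lambda m'b_ix^\alpha\le\lambda h(x)\le m+g_i^-(x).
\]
By \eqref{eq:ends}, the right-hand side is $o(x^\alpha)$ as $x\to\infty$, and the claim follows. In particular, $m$ and $\mu$ are not both zero.

The functions $(1\vee r^\alpha)\Pr(rD_j\le y)$ and $(1\vee r^\alpha)\Pr(rD_i\le x,rD_j\le y)$ extend continuously to $[0,\infty]$, with value $1$ at $0$. Indeed, the first has a finite limit at $\infty$ because $\alpha_j\ge\alpha$, and the second has limit zero by \eqref{eq:eta}. As $m'=0$, integration against $\pi_n$ gives, for $k=i,j$,
\[
\frac{F_k(s_nx)}{t_n}\to m+g_k^-(x),\qquad
\frac{\Pr(X_i\le s_nx,X_j\le s_ny)}{t_n}\to m+G^-(x,y).
\]
Since $T_t^-\to T$ locally uniformly, \eqref{eq:key} holds.

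By Lemma~\ref{lem:limit} and \eqref{eq:limF}, $F(s_nx)/t_n\to cx^\rho$ for all $x>0$, where $\rho=0$ if $\lambda=1$ and $\rho=\sigma\in(0,\alpha)$ otherwise. Thus $F$ is positive on $(0,\infty)$, and $F(s_nx)/F(s_n)\to x^\rho$ along the subsequence. The index $\rho$ is determined by $T$ and the sequence $(s_n)$ was arbitrary, so $F\in\RV^0_\rho$.
\end{proof}

\begin{thebibliography}{99}\footnotesize

\bibitem{B76} J.~A. Baker. On the functional equation $f(x)g(y)=p(x+y)q(x/y)$. \emph{Aequationes Math.} 14 (1976), 493--506.

\bibitem{BN17} L.~R. Belzile and J.~G. Ne\v{s}lehov\'a. Extremal attractors of Liouville copulas. \emph{J. Multivariate Anal.} 160 (2017), 68--92.

\bibitem{CS07} A. Charpentier and J. Segers. Lower tail dependence for Archimedean copulas: characterizations and pitfalls. \emph{Insurance Math. Econom.} 40 (2007), 525--532.

\bibitem{CS09} A. Charpentier and J. Segers. Tails of multivariate Archimedean copulas. \emph{J. Multivariate Anal.} 100 (2009), 1521--1537.

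\bibitem{EOW19} S. Engelke, T. Opitz and J. Wadsworth. Extremal dependence of random scale constructions. \emph{Extremes} 22 (2019), 623--666.

\bibitem{F71} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, New York, 1971.

\bibitem{GR89} C. Genest and L.-P. Rivest. A characterization of Gumbel's family of extreme value distributions. \emph{Statist. Probab. Lett.} 8 (1989), 207--211.

\bibitem{H13} E. Hashorva. On beta-product convolutions. arXiv:1001.4684, 2010.

\bibitem{H15} E. Hashorva. Extremes of aggregated Dirichlet risks. \emph{J. Multivariate Anal.} 133 (2015), 334--345.

\bibitem{HP10} E. Hashorva and A.~G. Pakes. Tail asymptotics under beta random scaling. \emph{J. Math. Anal. Appl.} 372 (2010), 496--514.

\bibitem{Hua16} L. Hua. A note on upper tail behavior of Liouville copulas. \emph{Risks} 4 (2016), 40.

\bibitem{HL02} H. Hult and F. Lindskog. Multivariate extremes, aggregation and dependence in elliptical distributions. \emph{Adv. Appl. Probab.} 34 (2002), 587--608.

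\bibitem{JMRS09} M. Jacobsen, T. Mikosch, J. Rosi\'nski and G. Samorodnitsky. Inverse problems for regular variation of linear filters, a cancellation property for $\sigma$-finite measures and identification of stable laws. \emph{Ann. Appl. Probab.} 19 (2009), 210--242.

\bibitem{J05} A. J\'arai. \emph{Regularity Properties of Functional Equations in Several Variables}. Springer, New York, 2005.

\bibitem{LN11} M. Larsson and J. Ne\v{s}lehov\'a. Extremal behavior of Archimedean copulas. \emph{Adv. Appl. Probab.} 43 (2011), 195--216.

\bibitem{Li23} H. Li. Operator regular variation of multivariate Liouville distributions. arXiv:2307.03316, 2023.

\bibitem{Li25} H. Li. Operator tail densities of multivariate copulas. arXiv:2512.19023, 2025.

\bibitem{MN10} A.~J. McNeil and J. Ne\v{s}lehov\'a. From Archimedean to Liouville copulas. \emph{J. Multivariate Anal.} 101 (2010), 1772--1790.

\bibitem{R87} S.~I. Resnick. \emph{Extreme Values, Regular Variation, and Point Processes}. Springer, New York, 1987.

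\bibitem{S02} R. Schmidt. Tail dependence for elliptically contoured distributions. \emph{Math. Methods Oper. Res.} 55 (2002), 301--327.

\bibitem{St70} E.~M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, Princeton, 1970.

\end{thebibliography}

\end{document}
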